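\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Reg}{Reg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
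\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Congruences on KGW in every degree]{Congruences on K-theoretic Gromov--Witten invariants in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu\'er\'e expressed the K-theoretic Gromov--Witten invariants of the quintic threefold modulo $41$ through torus localization on $\PP^4$, for genus at most $19$ and degree at most $40$.
We remove the bound on the degree and raise the bound on the genus to $40$.
The localization sum acquires poles in genus $20$, and we show that an explicit regularized value gives the right answer.
The theorem applies to projective hypersurfaces of any degree $d\geq 3$ and yields new moduli, such as $13$ and $17$ for the quintic.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

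K-theoretic Gromov--Witten (KGW) theory \cite{Lee} attaches to a smooth projective variety $X$ the integers
$$\chi\left(A\otimes\cO^\vir_{\cM_{g,n}(X,\beta)}\right),$$
where the insertion $A$ is built from cotangent lines, the Hodge bundle and K-classes of the target.
Let $X\subset\PP^N$ be a hypersurface of degree $d$, and take these K-classes from $\PP^N$.
In genus zero, the invariants are computed on the ambient space, see \cite{GT}, and \cite{ChouLee} for Calabi--Yau threefolds.
In positive genus, the sheaf $R^1\pi_*f^*\cO(d)$ does not vanish and this method breaks down.
The sum over torus-fixed stable maps to $\PP^N$ still defines a rational function $F_A(t)$ on the torus, which we call the \emph{formal invariant} after \cite{LP}, but it is no longer the invariant of $X$.

Gu\'er\'e \cite{Gu1} discovered that $F_A$ does know something about $X$ when $X$ is defined by the loop polynomial $x_0^{d-1}x_1+\dots+x_N^{d-1}x_0$.
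Let $h$ be a diagonal automorphism of $X$ of order $m$, whose non-trivial powers have isolated fixed points, and let $p$ be the largest prime factor of $m$.
His main theorem \cite[Theorem 2.6]{Gu1} identifies $F_A(h)$ with the trace of $h$ on the equivariant KGW invariant, provided
$$2g<p-1\quad\text{and}\quad\beta<m.$$
For $m=p$, these traces determine the invariant modulo $p$.
For the quintic threefold this gives the invariants modulo $41$ in the range $g\leq19$, $\beta\leq40$, and modulo $205$ in the range $g\leq1$, $\beta\leq4$.
We know of no later extension of these ranges.
In principle, exact values can be reached by feeding the degeneration algorithm of \cite{ABPZ} into Givental's Riemann--Roch theorem \cite{Giv}, but this is a recursive procedure and not a formula on the ambient space.

In this paper, we show that no bound on the degree is needed, and we double the range of genera.
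For the quintic, put $h_\xi=(\xi,\xi^{-4},\xi^{16},\xi^{-64},\xi^{256})$.
We prove
$$\chi\left(A\otimes\cO^\vir_{\cM_{g,n}(X,\beta)}\right)\equiv-\sum_{\xi^{41}=1,\ \xi\neq1}\Reg_{h_\xi}F_A\pmod{41}$$
for all $g\leq40$, all $n$ and all $\beta$.
For $g\leq19$, the function $F_A$ is regular at $h=h_\xi$ and $\Reg_hF_A$ is its value.
In general, we set $t_i=h_ie^{\epsilon_i}$ and keep the part of degree zero in the $\epsilon_i$.
We write it as a polynomial in the five ratios $\epsilon_{i+1}/\epsilon_i$, with no monomial containing all five, and we replace each ratio by $-4$.

The general statements are Theorem \ref{main} and Corollary \ref{congruence}.
They hold in every degree when $g<\varphi(m)$, and often when $g=\varphi(m)$, where $\varphi$ is Euler's function.
They do not require isolated fixed points, and they allow one or two Fermat terms next to the loop, which brings in new primes.
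For the quintic, we obtain the following moduli in every degree.
$$
\begin{array}{c|c|c|c|c}
g\leq1&g\leq4&g\leq12&g\leq16&g\leq40\\ \hline
3\cdot5\cdot13\cdot17\cdot41&5\cdot13\cdot17\cdot41&13\cdot17\cdot41&17\cdot41&41
\end{array}
$$

\begin{rem}
By \cite{OY}, the primes in this table are all the odd primes that occur as orders of automorphisms of smooth quintic threefolds.
\end{rem}

We do not classify the stable maps fixed by $h$.
Instead, we let the coefficients of the loop polynomial vary, so that the whole torus acts, and we study the error created by the singular members of the family.
Theorem \ref{QL}, valid in every genus and degree, splits this error into terms indexed by the non-empty sets of loop variables.
The regularization kills all of them except the one indexed by the full set.
That last term disappears when $h$ has no fixed point on its support, which we check by counting eigenvalues on holomorphic differentials.

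Several tools are borrowed.
Replacing a singular fiber by a smooth total space, at the cost of a Hodge class, is the idea of \cite{Gu2}.
Section \ref{cosection} is a case of the cosection localization of Kiem--Li \cite{KL}, written with the two-periodic Koszul complexes of \cite{PV} as in \cite{OS}, and the section $\rho$ appearing there is the field of Chang--Li \cite{CL}.
Lemma \ref{concentration} is Thomason's concentration argument \cite{Th}.

We do not obtain a congruence modulo $41$ in every genus.
In fact, the underlying trace formula is false without a bound on the genus.
Proposition \ref{limits} shows that Gu\'er\'e's specialization does not exist in genus $20$, and that the regularized formula fails in genus $100$.
Our argument stops exactly at genus $41$, see Remark \ref{genus41}, and we do not decide whether the regularized formula holds for $41\leq g\leq99$.

\medskip

\noindent\textbf{Notations.}
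The base field is $\CC$.
For a diagonalizable group $T$ acting on a stack $S$, we write $G_0(T,S)$ and $K^0(T,S)$ for the Grothendieck groups of equivariant coherent sheaves and vector bundles.
Elements of the representation ring $R(T)$ are viewed as functions on $T$.
We set $\lambda_{-z}(E)=\sum_k(-z)^k\Lambda^kE$.
Refined Gysin maps are written with an upper shriek, and push-forwards along closed immersions are omitted.

We fix $g,n,\beta$ and write $\cM(S)$ for the corresponding stack of stable maps to $S$, the degree being measured in $\PP^N$.
We put $\cM=\cM(\PP^N)$.
The universal curve and map are $\pi$ and $f$, the Hodge bundle is $\EE$, and $\fM$ is the stack of prestable curves.
An \emph{insertion} is any equivariant K-class of vector bundles on $\cM$.

We use two standard properties of virtual structure sheaves.
The one defined by a relative perfect obstruction theory restricts, by the Gysin map, to that of each fiber \cite{Lee,Qu}.
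For a torus action, one has $\cO^\vir=\cO^\vir_{\mathrm{fixed}}/\lambda_{-1}(N^{\vir\vee})$ after inverting the non-zero elements of $R(T)$, see \cite{GP,Qu,KS}.

\section{Equivariant quantum Lefschetz theorem}

In this section, we compare the virtual structure sheaf of a hypersurface with a torus-equivariant class.
There is no condition on the genus or on the degree.

\subsection{A family of loop hypersurfaces}
Let $d\geq3$ and write $N+1=\ell+r$, with $\ell\geq2$ and $r\in\{0,1,2\}$.
Put $I=\ZZ/\ell\ZZ$, and denote the coordinates of $\PP^N$ by $x_i$ ($i\in I$) and $y_k$ ($1\leq k\leq r$).
Consider
$$W_{u,v}=\sum_{i\in I}u_i\,x_i^{d-1}x_{i+1}+\sum_{i\in I}v_i\,x_i^d+\sum_{k=1}^ry_k^d,\qquad X=\{W_{\one,0}=0\},$$
where $\one=(1,\dots,1)$.

\begin{lem}\label{critical}
If all partial derivatives of $W_{u,0}$ vanish at a point, then $y=0$ and $u_ix_i=0$ for all $i$ at this point.
In particular, $X$ is smooth.
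\end{lem}

\begin{proof}
Clearly $y=0$.
Put $w_i=u_ix_i^{d-1}x_{i+1}$.
The equation $x_i\partial_iW_{u,0}=0$ reads $w_{i-1}=(1-d)w_i$.
Since $(1-d)^\ell\neq1$, all $w_i$ vanish.
As $d\geq3$, the first term of
$$\partial_iW_{u,0}=(d-1)u_ix_i^{d-2}x_{i+1}+u_{i-1}x_{i-1}^{d-1}$$
vanishes, and therefore so does the second.
\end{proof}

Let $T=(\CC^*)^I$ act on $\PP^N$ and on $\cO(1)$, in such a way that the section $x_i$ has character $t_i$ and the sections $y_k$ are invariant.
Then $u$ and $v$ are points of the representations
$$B=\bigoplus_{i\in I}b_i,\quad b_i:=t_i^{d-1}t_{i+1},\qquad V=\bigoplus_{i\in I}t_i^d.$$

\begin{nt}
Put $M=|1-(1-d)^\ell|/d$.
The stabilizer of $\one\in B$ is the cyclic group
$$G=\left\{h_\xi:=\big(\xi^{(1-d)^i}\big)_{i\in I}\ \middle|\ \xi^{dM}=1\right\}\subset T,$$
and it acts on $X$.
The \emph{level} of $h=h_\xi$ is the order $m$ of $\xi^d$.
It divides $M$.
Since $1-d$ is invertible modulo $M$, every $h_i^d$ has order $m$.
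When $r=0$, the level is the order of $h$ as an automorphism of $\PP^N$.
\end{nt}

Let $\cY=\{W_{u,v}=0\}\subset\PP^N\times B\times V$.
It is $T$-invariant and smooth over $B$.
Indeed, the derivatives of $W_{u,v}$ with respect to $v_i$ and $y_k$ are $x_i^d$ and $dy_k^{d-1}$, which have no common zero.
Let $Y_0$ be the fiber of $\cY$ over $0\in B$.
Maps from a connected proper curve to a vector space are constant, so that we have closed immersions
$$\cM(\cY)\subset\cM\times B\times V,\qquad\cM(Y_0)\subset\cM\times V.$$
We define
$$\cO_0:=0_V^!\,\cO^\vir_{\cM(Y_0)}\in G_0(T,\cM).$$

\subsection{Localization by a cosection}\label{cosection}
On $\cM$, we put
$$\EE_i=\EE\otimes t_i^{-d},\qquad\Theta_i=\lambda_{-1}(\EE_i),\qquad\Delta_i=(-1)^g\det\EE_i,$$
so that $\lambda_{-1}(\EE_i^\vee)=\Delta_i^{-1}\Theta_i$.
Let $\HH=\bigoplus_i\EE_i=\EE\otimes V^\vee$, and let $\VV$ be the total space of $B\oplus\HH$ over $\cM$.
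A point $(f,u,\eta)$ of $\VV$ consists of a stable map $f\colon C\to\PP^N$, a point $u\in B$, and differentials $\eta_i\in H^0(C,\omega_C)$.

\begin{pro}\label{class}
There are a closed $T$-invariant substack $\cZ\subset\VV$ and a class $\cK\in G_0(T,\cZ)$ with the following properties.
\begin{enumerate}
\item[(a)] For each point $(f,u,\eta)$ of $\cZ$, there is $\rho\in H^0(C,\omega_C\otimes f^*\cO(-d))$ such that $\eta_i=\rho x_i^d$ for all $i$. Moreover, $u_i\eta_i=0$ for all $i$.
\item[(b)] We have $0_\VV^!\cK=\cO_0$ in $G_0(T,\cM)$.
\item[(c)] The fiber of $\cZ$ over $\one\in B$ is $\cM(X)$, and
$$\one^!\cK=\prod_{i\in I}\Delta_i\cdot\cO^\vir_{\cM(X)}\in G_0(G,\cM(X)).$$
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Construction.}
The stack $\cM(\cY)$ has a perfect obstruction theory relative to $\fM\times B$, dual to $R\pi_*f^*T_{\cY/B}$.
Choose an equivariant resolution $[E_0\to E_1]$ of the latter complex by vector bundles.
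Let $\bC\subset E_1$ be the preimage of the intrinsic normal cone $\fC\subset[E_1/E_0]$ of \cite{BF}, and let $\tau$ be the tautological section of $E_1$ over $\bC$.
By definition, $\cO^\vir_{\cM(\cY)}$ is the alternating sum of the homology sheaves of the Koszul complex $(\Lambda^\bullet E_1^\vee\otimes\cO_\bC,\iota_\tau)$.

The projection $\cY\to V$ induces a morphism
$$\sigma\colon E_1\to R^1\pi_*f^*T_{\cY/B}\to R^1\pi_*\cO\otimes V=\HH^\vee.$$
The stack of prestable maps to $V$ is $\fM\times V$.
It is smooth over $\fM$, so its intrinsic normal sheaf maps to zero in its obstruction bundle $\HH^\vee$.
Obstruction theories of mapping stacks are functorial in the target, hence $\sigma(\tau)=0$ on $\bC$.

On $\bC\times_\cM\HH$, the operator
$$\delta=\iota_\tau+(\eta\circ\sigma)\wedge$$
therefore has square zero, and it makes $\Lambda^\bullet E_1^\vee$ an equivariant two-periodic complex.
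Multiplication by a component of $\tau$ or of $\eta\circ\sigma$ is locally null-homotopic.
Thus the cohomology sheaves live on
$$\widetilde\cZ=\{\eta\circ\sigma=0\}\subset\cM(\cY)\times_\cM\HH.$$
Let $\widetilde\cK$ be the even cohomology minus the odd cohomology.
We set $\cZ=\widetilde\cZ\cap\{v=0\}$ and $\cK=0_V^!\widetilde\cK$.

\emph{Proof of} (a).
By Serre duality, $\eta\circ\sigma$ vanishes at a point if and only if $\eta$ maps to zero in $H^0(C,\omega_C\otimes f^*\Omega_{\cY/B})$.
Consider the conormal sequence of vector bundles
$$0\to\cO(-d)\xrightarrow{(dW_{u,v},\,(x_i^d)_i)}\Omega_{\PP^N}\oplus V^\vee\to\Omega_{\cY/B}\to0$$
on $\cY$.
At a point of $\cZ$, it provides a section $\rho$ with $\eta_i=\rho x_i^d$ and $\rho\cdot f^*dW_{u,0}=0$.
By Lemma \ref{critical}, we have $u_ix_i=0$ on every component of $C$ where $\rho$ is not identically zero.
Hence $u_i\eta_i=0$.

\emph{Proof of} (b).
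View the two-periodic complex as the total complex of a double complex with differentials $\iota_\tau$ and $(\eta\circ\sigma)\wedge$, and take the homology of $\iota_\tau$ first.
The spectral sequence converges after finitely many pages.
Each page is two-periodic with an odd differential, so the difference of its even and odd parts does not depend on the page.
Consequently, the image of $\widetilde\cK$ in $G_0(T,\cM(\cY)\times_\cM\HH)$ is the flat pull-back of $\cO^\vir_{\cM(\cY)}$.
Since Gysin maps commute, we get
$$0_\VV^!\cK=0_V^!\,0_B^!\,\cO^\vir_{\cM(\cY)}=0_V^!\,\cO^\vir_{\cM(Y_0)}=\cO_0.$$

\emph{Proof of} (c).
We work over the open subset of $B\times V$ where the hypersurface is smooth, which contains $(\one,0)$.
There, $T_{\cY/B}\to V$ is surjective with kernel $T_{\cY/B\times V}$.
Hence $\sigma$ is surjective and $\widetilde\cZ=\{\eta=0\}$.
Put $E_1'=\ker\sigma$, so that $\bC\subset E_1'$.
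The sections of
$$\det\HH\otimes\Lambda^\bullet E_1'^\vee\subset\Lambda^\bullet E_1^\vee$$
that do not depend on $\eta$ form a subcomplex, on which $\delta$ acts as $\iota_\tau$.
Its inclusion is a quasi-isomorphism.
Indeed, a local splitting of $\sigma$ writes the whole complex as the tensor product of $(\Lambda^\bullet E_1'^\vee\otimes\cO_\bC,\iota_\tau)$ with $(\Lambda^\bullet\HH,\eta\wedge)$, and the only cohomology of the second factor is $\det\HH$ on $\{\eta=0\}$, in degree $g\ell$.
Thus
$$\widetilde\cK=\prod_{i\in I}\Delta_i\cdot0_{E_1'}^![\cO_\bC].$$

Let $\fC_\rel\subset\fE_\rel$ be the intrinsic normal cone relative to $\fM\times B\times V$, inside the bundle stack of $R\pi_*f^*T_{\cY/B\times V}$.
Put $\fE'=[E_1'/E_0]$.
The natural maps $\fC_\rel\to\fC$ and $\fE_\rel\to\fE'$ are compatible, and both are smooth and surjective with fibers isomorphic to $V$.
The closed immersion $\fC_\rel\to\fC\times_{\fE'}\fE_\rel$ is therefore an isomorphism.
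It follows that $0_{E_1'}^![\cO_\bC]$ is the virtual structure sheaf relative to $B\times V$.
Its restriction to the $G$-fixed point $(\one,0)$ is $\cO^\vir_{\cM(X)}$.
\end{proof}

\subsection{Equivariant quantum Lefschetz formula}
Let $\cZ^\circ\subset\cZ$ be the open substack where none of the differentials $\eta_i$ is zero.

\begin{lem}\label{concentration}
Assume that $h\in T$ fixes no point of $\cZ^\circ$, up to isomorphism.
Then some $s\in R(T)$ with $s(h)\neq0$ annihilates $G_0(T,\cZ^\circ)$.
\end{lem}

\begin{proof}
By the localization sequence and noetherian induction, it is enough to find, in any non-empty reduced closed invariant substack, a non-empty invariant open substack with the stated property.
The coarse space is quasi-projective, so its normal locus contains a non-empty invariant affine open subset by \cite{Su}.
Since $h$ acts non-trivially on this subset, it carries a non-zero eigenfunction whose character $\kappa$ satisfies $\kappa(h)\neq1$.
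Where this function is invertible, it trivializes the equivariant line bundle $\kappa$, so that $1-\kappa$ acts by zero.
\end{proof}

\begin{thm}[Equivariant quantum Lefschetz]\label{QL}
For all $g,n,\beta$, there are classes $k_J\in G_0(T,\cM)$, indexed by the subsets $J\subset I$, such that the equalities
\begin{equation}\label{decomposition}
s\cdot\cO_0=\sum_{J\subset I}k_J\prod_{j\in J}(1-b_j^{-1})\prod_{i\notin J}\Theta_i,\qquad k_\emptyset|_G=s\cdot\cO^\vir_{\cM(X)}
\end{equation}
hold with $s=1$.
If $h\in G$ fixes no point of $\cZ^\circ$, then they also hold for some $s\in R(T)$ with $s(h)\neq0$ and some classes $k_J$ with $k_I=0$.
\end{thm}

\begin{proof}
Let $\VV_J\subset\VV$ be the subbundle defined by $u_j=0$ for $j\in J$ and $\eta_i=0$ for $i\notin J$.
By Proposition \ref{class}(a), a point of $\cZ$ lies in $\VV_J$ for $J=\{j\mid\eta_j\neq0\}$.
By d\'evissage, we can write
$$s\cK=\sum_J\cK_J,\qquad\cK_J\in G_0(T,\cZ\cap\VV_J),$$
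with $s=1$.
Under the assumption on $h$, we take $s$ from Lemma \ref{concentration} instead.
Then $s\cK$ comes from $\cZ\setminus\cZ^\circ$, which is covered by the $\VV_J$ with $J\neq I$, and we can choose $\cK_I=0$.

The conormal bundle of $\VV_J$ in $\VV$ is $\bigoplus_{j\in J}b_j^{-1}\oplus\bigoplus_{i\notin J}\EE_i^\vee$.
The self-intersection formula and Proposition \ref{class}(b) give the first equality, with
$$k_J=\prod_{i\notin J}\Delta_i^{-1}\cdot0_{\VV_J}^!\cK_J.$$
For $J\neq\emptyset$, the subbundle $\VV_J$ does not meet $\{u=\one\}$, so that $\one^!\cK_\emptyset=s\cdot\one^!\cK$.
By homotopy invariance, the maps $\one^!$ and $0^!$ agree on $G_0(G,\VV_\emptyset)=G_0(G,\cM\times B)$.
The second equality now follows from Proposition \ref{class}(c).
\end{proof}

\section{K-theoretic Gromov--Witten theory}

\subsection{Virtual localization formula}
The $T$-fixed points of $Y_0$ are the coordinate points $P_i$, $i\in I$, together with, for $r=2$, the $d$ zeros $Q_a$ of $y_1^d+y_2^d$ on the line $\{x=0\}$.
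The complete invariant curves are the lines $P_iP_j$ and $P_iQ_a$.
Their invariant covers have no $T$-fixed deformations or obstructions; for $P_iQ_a$, this is because $Q_a$ is a simple zero.
As in \cite[Section 4]{GP}, the fixed locus of $\cM(Y_0)$ is then a finite union of unobstructed stacks $[\overline\cM_\Gamma/\mathrm{A}_\Gamma]$, indexed by decorated graphs $\Gamma$, where $\overline\cM_\Gamma$ is a product of moduli spaces of stable curves.

\begin{dfn}
Let $\cN_\Gamma$ be the moving part of $T^\vir_\cM-R\pi_*f^*\cO(d)$ on the component indexed by $\Gamma$.
The \emph{formal invariant} with insertion $A\in K^0(T,\cM)$ is the rational function
$$F_A(t)=\sum_\Gamma\chi^T\left([\overline\cM_\Gamma/\mathrm{A}_\Gamma],\ \frac{A}{\lambda_{-1}(\cN_\Gamma^\vee)}\right).$$
\end{dfn}

For $r=0$, this is the KGW invariant of $\PP^N$ twisted by $\lambda_{-1}(R\pi_*f^*\cO(d))^\vee$.
Its restriction to the subtorus $\{b_0=1\}\supset G$ is the graph sum of \cite{Gu1}.

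\begin{lem}\label{rational}
Let $\phi$ be an automorphism of a proper nodal curve $C$, possibly disconnected, and put $\Omega=H^0(C,\omega_C)$.
Then all primitive $m$-th roots of unity have the same multiplicity as eigenvalues of $\phi$ on $\Omega\oplus\Omega^\vee$.
\end{lem}

\begin{proof}
Let $\widetilde C$ be the normalization.
Taking residues at the nodes presents $\Omega$ as an extension of the first homology of the dual graph by $H^0(\widetilde C,\omega_{\widetilde C})$.
The sum of the latter space and its dual is $H^1(\widetilde C,\CC)$.
Hence the characteristic polynomial of $\phi$ on $\Omega\oplus\Omega^\vee$ has rational coefficients.
\end{proof}

\begin{pro}\label{poles}
There are polynomials $q(z)\in\CC[z]$ and $Q(z)\in K^0(T,\cM)_\CC[z]$ with $\lambda_{-z}(\EE)Q(z)=q(z)\neq0$, such that every root of $q$ is a root of unity whose order $m'$ satisfies $\varphi(m')\leq2g$.
Moreover,
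\begin{equation}\label{formal}
F_A(t)=\chi^T\left(\cM,\ A\cdot\cO_0\cdot\prod_{i\in I}\frac{Q(t_i^{-d})}{q(t_i^{-d})}\right).
\end{equation}
\end{pro}

\begin{proof}
For $g=0$, take $q=Q=1$.
Otherwise, $\EE$ is pulled back by a $T$-invariant map from $S=\overline\cM_g$, or, for $g=1$, from $S=\overline\cM_{1,1}$ by the Jacobian.
By \cite{To,EG}, the ring $K^0(S)_\CC$ is isomorphic to the Chow ring of the inertia stack with complex coefficients.
On the component of a pair $(C,\phi)$, the isomorphism sends a vector bundle to the trace of $\phi$ plus a nilpotent element.
It therefore sends $\lambda_{-z}(\EE)$ to $\det(1-z\phi\,|\,H^0(\omega_C))$ plus a nilpotent polynomial.
So $\lambda_{-z}(\EE)$ divides a power $q$ of the product of these finitely many determinants, and Lemma \ref{rational} gives the claim on the roots.

We have $T_{Y_0}=T_{\PP^N}+V-\cO(d)$ in K-theory.
The virtual normal bundle of the component $\Gamma$ in $\cM(Y_0)$ is thus $\cN_\Gamma+V-\HH^\vee$.
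The fixed locus lies over $0\in V$, so $0_V^!$ multiplies its contribution by $\lambda_{-1}(V^\vee)$.
Virtual localization then gives
$$\cO_0=\prod_{i\in I}\Theta_i\cdot\sum_\Gamma\frac{\cO_{[\overline\cM_\Gamma/\mathrm{A}_\Gamma]}}{\lambda_{-1}(\cN_\Gamma^\vee)}.$$
Since $\Theta_iQ(t_i^{-d})=q(t_i^{-d})$, we obtain \eqref{formal}.
\end{proof}

\subsection{Regularized value}
Fix $h\in G$, and put
$$t_i=h_ie^{\epsilon_i},\qquad z_i=\frac{\epsilon_{i+1}}{\epsilon_i},\qquad\alpha=1-d.$$
For $J\subset I$, let $L_J$ be the ring of power series in the variables $\epsilon_i$, $i\in I$, with $\epsilon_j$ inverted for all $j\in J$.
By \eqref{formal}, the expansion of $F_A$ at $h$ lies in $L_I$.
An element of $L_I$ has finitely many monomials of total degree zero.
Each of them is uniquely of the form $z^\nu=\prod_iz_i^{\nu_i}$ with $\min_i\nu_i=0$.

\begin{dfn}
The \emph{regularized value} $\Reg_h\colon L_I\to\CC$ is the linear form that discards the monomials of non-zero total degree and sends $z^\nu$, with $\min_i\nu_i=0$, to $\alpha^{|\nu|}$, where $|\nu|=\sum_i\nu_i$.
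\end{dfn}

For a function that is regular at $h$, this is the value at $h$.

\begin{lem}\label{kills}
If $\emptyset\neq J\neq I$, then $\Reg_h$ vanishes on $\prod_{j\in J}(1-b_j^{-1})\cdot L_J$.
\end{lem}

\begin{proof}
Since $b_j(h)=1$, the series $1-b_j^{-1}$ is divisible by $(d-1)\epsilon_j+\epsilon_{j+1}=\epsilon_j(z_j-\alpha)$.
It is thus enough to show that $\Reg_h$ kills $z^\nu\prod_{j\in J}(z_j-\alpha)$ whenever $z^\nu\in L_J$ and $\min_i\nu_i=0$.

Put $Z=\{i\mid\nu_i=0\}$ and let $S\subset J$.
The smallest exponent in $z^\nu\prod_{j\in S}z_j$ is $1$ if $S\supset Z$, and $0$ otherwise.
Since $\prod_iz_i=1$, the regularized value of this monomial is $\alpha^{|\nu|+|S|-\ell}$ in the first case and $\alpha^{|\nu|+|S|}$ in the second.
As $J\neq\emptyset$, we get
$$\Reg_h\Big(z^\nu\prod_{j\in J}(z_j-\alpha)\Big)=\alpha^{|\nu|+|J|}(\alpha^{-\ell}-1)\sum_{Z\subset S\subset J}(-1)^{|J\setminus S|}.$$
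The sum vanishes unless $Z=J$.
Suppose $Z=J$, and choose $i\notin J$ with $i-1\in J$.
The exponent of $\epsilon_i$ in $z^\nu$ is $\nu_{i-1}-\nu_i<0$, which contradicts $z^\nu\in L_J$.
\end{proof}

\subsection{Fixed locus}

\begin{dfn}
A divisor $m>1$ of $M$ is \emph{admissible in genus $g$} if one of the following holds:
\begin{itemize}
\item $g<\varphi(m)$,
\item $g=\varphi(m)$ and $\ell$ is odd,
\item $g=\varphi(m)$ and $(1-d)^2\equiv-1\pmod m$.
\end{itemize}
\end{dfn}

\begin{pro}\label{fixed}
If the level $m$ of $h\in G$ is admissible in genus $g$, then $h$ fixes no point of $\cZ^\circ$.
\end{pro}

\begin{proof}
Suppose that $(f,u,\eta)\in\cZ^\circ$ is fixed.
Then there is an automorphism $\phi$ of $C$ with
$$f\circ\phi=h\circ f,\qquad\phi^*\eta_i=\theta_i\eta_i,\qquad\theta_i:=h_i^{-d}.$$
Each $\theta_i$ has order $m$.
Write $\eta_i=\rho x_i^d$ as in Proposition \ref{class}(a).
Let $C_i$ be the union of the components on which $\eta_i$ is not identically zero.
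It is non-empty and $\phi$-invariant.
On $C_i$, the rational function $x_{i+1}/x_i$ is multiplied by $h_i/h_{i+1}=\theta_i^{-1}$ under $\phi^*$.

Assume first that $C_i$ and $C_{i+1}$ have a common component for some $i$.
For $k=0,1,2$, the section $\rho x_i^{d-k}x_{i+1}^k$ of $\omega_C$ is then non-zero.
It equals $\eta_i(x_{i+1}/x_i)^k$ on $C_i$ and vanishes on the other components.
So $\theta_i$, $1$ and $\theta_i^{-1}$ are eigenvalues of $\phi^*$ on $\Omega=H^0(C,\omega_C)$.
On $\Omega\oplus\Omega^\vee$, both $1$ and $\theta_i$ have multiplicity at least two.
Lemma \ref{rational} gives $2g\geq2\varphi(m)+2$, a contradiction.

Hence $C_i$ and $C_{i+1}$ never have a common component.
The space $\Omega_i=H^0(C_i,\omega_{C_i})$ consists of the elements of $\Omega$ that vanish on the components outside $C_i$, so that $\Omega_i\cap\Omega_{i+1}=0$.
It contains $\eta_i$, and Lemma \ref{rational} applied to $C_i$ gives $2\dim\Omega_i\geq\varphi(m)$.
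Therefore $g\geq\varphi(m)$, which settles the first case.

If $g=\varphi(m)$, then $\Omega=\Omega_i\oplus\Omega_{i+1}$ for every $i$.
Since $\eta_{i+2}$ vanishes on $C_{i+1}$, it lies in $\Omega_i$, that is, $C_{i+2}\subset C_i$.
If $\ell$ is odd, iterating this inclusion gives $C_{i+1}\subset C_i$, which is absurd.
If $(1-d)^2\equiv-1\pmod m$, then $\eta_0,\eta_2\in\Omega_0$ have inverse eigenvalues.
Lemma \ref{rational} then gives $\dim\Omega_0\geq\varphi(m)=g$, which contradicts $\Omega_1\neq0$.
\end{proof}

\subsection{Equivariant and congruent formulas}

\begin{thm}\label{main}
Let $h\in G$ have level $m$, admissible in genus $g$.
For every degree $\beta$, every number of markings $n$ and every insertion $A\in K^0(T,\cM)$, we have
$$\chi^G\left(A\otimes\cO^\vir_{\cM_{g,n}(X,\beta)}\right)(h)=\Reg_hF_A.$$
If moreover $2g<\varphi(m)$, then $F_A$ is regular at $h$ and the right-hand side is $F_A(h)$.
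\end{thm}

\begin{proof}
By Proposition \ref{fixed} and Theorem \ref{QL}, the equalities \eqref{decomposition} hold with $s(h)\neq0$ and $k_I=0$.
Substituting in \eqref{formal}, we find
$$F_A=\frac1s\sum_{J\neq I}\ \prod_{j\in J}\frac{1-b_j^{-1}}{q(t_j^{-d})}\cdot\chi^T\Big(\cM,\ A\cdot k_J\prod_{j\in J}Q(t_j^{-d})\Big).$$
The Euler characteristics are Laurent polynomials in $t$, because $\cM$ is proper.
The function $1/s$ is regular at $h$, and $q(t_j^{-d})$ is a non-zero power series in $\epsilon_j$ alone.
Thus the term indexed by $J$ lies in $\prod_{j\in J}(1-b_j^{-1})\cdot L_J$.
By Lemma \ref{kills}, only $J=\emptyset$ contributes to the regularized value, so that
$$\Reg_hF_A=\frac{\chi^T(A\cdot k_\emptyset)(h)}{s(h)}=\chi^G\left(A\otimes\cO^\vir_{\cM(X)}\right)(h).$$
If $2g<\varphi(m)$, then $q(h_i^{-d})\neq0$ for all $i$, and \eqref{formal} shows that $F_A$ is regular at $h$.
\end{proof}

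\begin{rem}
Every prime factor $p$ of $m$ satisfies $p-1\leq\varphi(m)$.
The last sentence of Theorem \ref{main}, with $r=0$, therefore contains \cite[Theorem 2.6]{Gu1} and shows that its bound on the degree can be dropped.
\end{rem}

Let $\Phi_m$ be the $m$-th cyclotomic polynomial.
Put $\Phi(x)=\prod_m\Phi_m(x^d)$, where $m$ runs over the divisors of $M$ that are admissible in genus $g$.
The integer $\Phi(1)$ has one factor $p$ for each admissible prime power $p^a$, and no other factor.

\begin{cor}\label{congruence}
For every smooth hypersurface $X'\subset\PP^N$ of degree $d$, and all $n$, $\beta$ and $A$, we have
$$\chi\left(A\otimes\cO^\vir_{\cM_{g,n}(X',\beta)}\right)\equiv\sum_{\Phi(\xi)=0}\frac{\Phi(1)}{(1-\xi)\Phi'(\xi)}\,\Reg_{h_\xi}F_A\pmod{\Phi(1)}.$$
If $p$ is an admissible prime that does not divide $d$, we also have
$$\chi\left(A\otimes\cO^\vir_{\cM_{g,n}(X',\beta)}\right)\equiv-\sum_{\xi^p=1,\ \xi\neq1}\Reg_{h_\xi}F_A\pmod p.$$
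Both right-hand sides are integers.
\end{cor}

\begin{proof}
By deformation invariance, we may take $X'=X$.
Choose $c\in\ZZ[x]$ such that $c(\xi)$ is the value of the equivariant invariant at $h_\xi$.
The left-hand sides equal $c(1)$.
The remainder $\bar c$ of $c$ modulo the monic polynomial $\Phi$ has integer coefficients and satisfies $\bar c(1)\equiv c(1)$ modulo $\Phi(1)$.
The roots $\xi$ of $\Phi$ are simple, and $\bar c(\xi)=\Reg_{h_\xi}F_A$ by Theorem \ref{main}.
Lagrange interpolation gives the first formula.
The second one follows from $\sum_{\xi^p=1}c(\xi)\in p\ZZ$.
\end{proof}

\begin{exa}
For the quintic threefold, the choices $\ell=5,4,3$ give $M=5\cdot41$, $M=3\cdot17$ and $M=13$.
Since $(-4)^2\equiv-1\pmod{17}$, each of the primes $p=5,13,17,41$ is admissible for $g<p$, and $3$ is admissible for $g\leq1$.
This proves the table of the introduction, for insertions that are equivariant under the diagonal torus.
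For the sextic fourfold, the choice $\ell=5$ gives the prime $M=521$, hence a congruence modulo $521$ for $g\leq520$ in every degree.
\end{exa}

\subsection{Example of the quintic threefold}
We now show that the bounds on the genus cannot be dropped from Theorem \ref{main}.
Take $d=\ell=5$ and $r=0$, and let $h=h_\xi$ with $\xi$ of order $41$.

\begin{pro}\label{limits}
\begin{enumerate}
\item[(a)] For $(g,n,\beta)=(20,0,0)$, there is an insertion $A$ pulled back from $\overline\cM_{20}$ such that $F_A$ is not regular at $h$, even after restriction to $\{b_0=1\}$.
\item[(b)] For $(g,n,\beta)=(100,5,4)$, there is an insertion $A$ such that $\Reg_hF_A$ differs from the value of the equivariant invariant at $h$.
\end{enumerate}
\end{pro}

\begin{proof}
By linearity, we may use insertions with complex coefficients.
An automorphism $\phi$ of a stable curve defines a finite map $B\langle\phi\rangle\to\overline\cM_{g,n}$.
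Pushing forward a suitable complex combination of characters, we get a class $A_\phi$ whose insertion amounts to taking the virtual fiber over this curve and then the trace of $\phi$.

Let $D$ be the hyperelliptic curve $w^2=z^{41}-1$, of genus $20$.
Let $\phi_i$ be the rotation of $z$ that acts on the basis $z^{a-1}dz/w$ of differentials with eigenvalues $h_i^a$, $1\leq a\leq20$.
It fixes the point at infinity and the two points over $z=0$, and it acts by $h_i$ on the cotangent lines at the latter.
When $D$ is contracted to $P_i$, its Hodge bundle contributes the factor
$$H_i(t)=\prod_{a=1}^{20}\frac{\prod_{j\neq i}(1-h_i^a\,t_j/t_i)}{1-h_i^a\,t_i^{-5}}.$$
For $k=1,2,3,4$, the ratio $h_{i+k}/h_i$ equals $h_i^{-5},h_i^{15},h_i^{17},h_i^9$ respectively.
So exactly two factors vanish at $h$: the one with $a=5$ and $j=i+1$ in the numerator, and the one with $a=5$ in the denominator.
Their quotient is
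\begin{equation}\label{quotient}
\frac{1-e^{\epsilon_{i+1}-\epsilon_i}}{1-e^{-5\epsilon_i}}=\frac{1-z_i}{5}\cdot(\text{a power series with constant term }1).
\end{equation}

(a) Take $A=A_{\phi_2}$.
Then $F_A$ is a sum of five terms, and the term of $P_i$ lies in $L_{\{i\}}$.
The term of $P_2$ is $H_2$ times the unit $(1-t_2^{-5})/\prod_{j\neq2}(1-t_j/t_2)$.
By \eqref{quotient}, it has a pole along $\epsilon_2=0$.
No other term has this pole, and the same is true on the subtorus $4\epsilon_0+\epsilon_1=0$.

(b) Glue five copies $D_0,D_2,D_4,D_1,D_3$ of $D$ into a chain, in this order, using points over $z=0$.
Mark the five points at infinity.
Let $\phi$ act by $\phi_i$ on $D_i$, and take $A=A_\phi\cdot\prod_i\ev_i^*[\cO_{P_i}]$.

A connected curve through the five points $P_i$ has degree at least $4$, and in case of equality its components are rational.
Hence only one stable map $f$ meets the constraints.
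It contracts $D_i$ to $P_i$ and replaces each node of the chain by the line $P_iP_{i+2}$, which lies in $X$.
This chain of lines is rigid once the $P_i$ are fixed.
So the tangent space of the constrained moduli space of maps to $\PP^4$ embeds in the sum of the smoothing spaces of the eight nodes.

The virtual tangent representation $\mathcal T$ is $T^\vir_\cM-R\pi_*f^*\cO(5)$ minus the tangent space of $\overline\cM_{100,5}\times(\PP^4)^5$.
By the normalization sequence, the value of $1/\lambda_{-1}(\mathcal T^\vee)$ at $(t,\phi)$ is
\begin{equation}\label{product}
\prod_{i\in I}H_i\cdot\lambda_{-1}\big(H^0(f^*\cO(5))^\vee\big)\cdot\prod_{i\neq3}\frac{1-h_ih_{i+2}}{(1-h_it_{i+2}/t_i)(1-h_{i+2}t_i/t_{i+2})}.
\end{equation}
At $t=h$, the characters of $H^0(f^*\cO(5))$ are of the form $h_i^{5+15k}$ with $0\leq k\leq5$, and those in the last product are $h_i^{17}$, $h_i^{16}$ and $h_{i+2}^{18}$.
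None of them equals $1$.
By \eqref{quotient}, the expression \eqref{product} is $c(t)\prod_i(1-z_i)/5$, where $c$ is regular at $h$ and $c(h)\neq0$ is the product of the factors that do not vanish.

On a one-point scheme with tangent space $U$ and obstruction space $O$, the virtual structure sheaf is an equivariant Koszul complex on the germ of $U$.
Restricting it to the origin gives $\chi(\cO^\vir)\lambda_{-1}(U^\vee)=\lambda_{-1}(O^\vee)$.
We apply this twice.
For the constrained space of maps to $Y_0$, cut by $v=0$, we have $U-O=\mathcal T-\HH^\vee$, so that $F_A$ equals \eqref{product} by \eqref{formal}.
For the constrained space of maps to $X$, we have $U-O=\mathcal T$.
The eigenvalue $1$ of $(h,\phi)$ has multiplicity zero both in $U$ and in $\mathcal T$, so the equivariant invariant has value $c(h)$.
On the other hand,
$$\Reg_hF_A=c(h)\,\frac{5^5-4^5-1}{5^5}=\frac{84}{125}\,c(h).\qedhere$$
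\end{proof}

\begin{rem}\label{genus41}
The bound of Proposition \ref{fixed} is sharp for the quintic and $m=41$.
The rational curve $z\mapsto(1:z^{11}:z^8:z^{20}:z^{13})$ is $h$-invariant.
Attach copies of one elliptic curve at the $41$ roots of $z^{41}=1$ and contract them.
Choose $\rho\neq0$ on one copy, transport it to the others by $h$, and extend it by zero.
With $u=0$, this is a fixed point of $\cZ^\circ$ of genus $41$.
To go further, one would have to evaluate the remaining class $k_I$ of Theorem \ref{QL}.
\end{rem}

\end{document}
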